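# Directional persistence of camphor particle transitions in a three-chamber system at arbitrary coupling strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The transitions of a camphor particle among three connected circular regions were studied analytically. For narrow bridges, the reaction-diffusion model reduces to a jump process coupled to three concentrations. For bridges with a bottleneck, we prove that two sequential transitions are more often in the same direction than in opposite directions. This holds for every coupling strength, sublimation rate and hopping rate, and for every upper cutoff on the dwell time. At short dwell times the preference extends to all increasing, convex and log-concave hopping rates, whereas a counterexample shows that repulsion from the residual camphor alone does not guarantee it. We also obtain an exact sum rule, the decay rate of the memory, and the bridge width that maximizes the preference at weak coupling.

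## I. Introduction

Self-propelled particles convert free energy into motion, and their behavior depends strongly on the geometry that confines them [1]. Some of them also modify their surroundings. A camphor particle on water releases molecules that lower the surface tension and is pulled toward cleaner surface [2,3]. Swimming droplets similarly avoid channel branches that contain their chemical trail [4]. In such systems the concentration field records the past motion.

Connected chambers turn this record into a sequence of discrete events. Nakata and coworkers observed the switching of camphor motion between two chambers [5]. Recently, Sato, Ito, and Kitahata studied three circular regions joined into a ring [6]. Two sequential transitions had the same direction with probability 0.55 in their experiments and 0.64 in their simulations, and the excess was concentrated at dwell times below about 2 s. They proposed that residual camphor suppresses the return until it sublimates. Their evidence concerns one geometry and one parameter set, so it leaves open when the preference must occur and what determines its size and duration.

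Related theories treat other settings. The persistence of a chemically self-repelled particle has been calculated in an unbounded plane by linearizing about straight motion [7], and on a lattice by resetting the field at each turn [8]. For the "true" self-avoiding walk [9], an explicit stationary measure is known [10], but that walk has no sublimation. To our knowledge, the sign of the correlation between sequential transitions has not been established for a decaying field at arbitrary coupling. The difficulty is that the region just left need not contain more camphor than the region ahead: a brief visit may follow a long stay in the third region.

In this study, we reduce the model of Ref. [6] for narrow bridges and prove the preference in the reduced model, without a closure approximation or an expansion in the coupling. The reduction rests on a separation of time scales. Results 1–4 below are rigorous statements about the reduced model.

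## II. Mathematical model

The model of Refs. [3,6] for the concentration $u$ and the particle position $\boldsymbol r_c$ is

$$
\partial_tu=D_{\rm eff}\nabla^2u-au+\frac{G_0}{S_0}H_\epsilon,\qquad
m\ddot{\boldsymbol r}_c=-\eta\dot{\boldsymbol r}_c-\Gamma\!\iint H_\epsilon\nabla u\,dS+\boldsymbol F_{\rm rnd}+\boldsymbol F_{\rm wall}. \tag{1}
$$

Here, $a$ is the sublimation rate, $G_0$ is the supply rate, and $H_\epsilon$ is the smoothed indicator of the particle, whose area is $S_0$. Each component of $\boldsymbol F_{\rm rnd}$ has correlation $2Y\delta(t-t')$.

We consider three regions of area $A$, joined by bridges of width $w$ and length $\ell$, with $w\ll\ell$ and $w\ell\ll A$. We assume that the field and the particle relax within a region, and within a bridge, much faster than the regional concentrations change or the particle changes region.

The state is then the occupied region $\chi\in\{1,2,3\}$ together with three concentrations $u_i$. The balance of camphor gives

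$$
\dot u_i=-au_i+\kappa\sum_{j}(u_j-u_i)+\frac{G_0}{A}\delta_{i\chi}, \tag{2}
$$

where $\kappa=D_{\rm eff}w/(\ell A)$ for a uniform bridge. We introduce

$$
\mu=a+3\kappa,\qquad x_i=\frac13+\frac{\mu A}{G_0}\Bigl(u_i-\frac13\sum_ju_j\Bigr).
$$

The force in Eq. (1) involves only $\nabla u$. The rate of crossing a bridge therefore depends only on the concentration difference across it. The reduced model is

$$
\dot x_i=\mu(\delta_{i\chi}-x_i),\qquad \chi:\ i\to j\ \text{ at rate }\ k(x_i-x_j). \tag{3}
$$

The vector $\boldsymbol x$ stays in the triangle $x_i\ge0$, $\sum_ix_i=1$. We take $k$ positive and Lipschitz continuous, and write $k_0=k(0)$.

The function $k$ can be calculated if the particle is overdamped and the camphor released during one crossing attempt is negligible. The particle then diffuses with coefficient $D_p=Y/\eta^2$ in the potential $\Gamma S_0u$, at the effective temperature $\Theta=Y/\eta$. The steady flux through a channel [11,12] gives

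$$
\frac1{k(z)}=\frac{A}{D_p}\int_0^\ell\frac{e^{-2\beta z\sigma/\ell}}{w_p(\sigma)}\,d\sigma,\qquad \beta=\frac{\Gamma S_0G_0}{2\Theta A\mu}. \tag{4}
$$

Here, $\beta$ is the coupling strength, and $w_p(\sigma)$ is the transverse integral of the Boltzmann factor of the wall potential. If a bottleneck at the middle of the bridge dominates the integral, we obtain

$$
k(z)=k_0e^{\beta z}. \tag{5}
$$

This form does not require a linear concentration profile, because mirror symmetry fixes the midpoint concentration. For a uniform bridge, we obtain

$$
k(z)=k_0\frac{2\beta z}{1-e^{-2\beta z}}. \tag{6}
$$

One attempt deposits about $G_0\ell^2/D_p$ over the area $w\ell$, so neglecting it requires $\beta\mu\ll D_pw/(\ell A)$. For Eq. (6), this means $\beta\mu\ll k_0$. For Eq. (5), a barrier at the bottleneck lowers $k_0$ independently, and both $\beta$ and $k_0/\mu$ are unrestricted.

## III. Analytical method

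The process (3) has a unique stationary state, which is symmetric under permutations of the regions (Appendix A). Clockwise and counterclockwise transitions are therefore equally frequent. We denote stationary time averages by $\langle\cdot\rangle$.

As in Ref. [6], $p_{\rm same}(\tau)$ is the joint density for a stay to last $\tau$ and to end with a transition in the same direction as the preceding one. The density $p_{\rm diff}(\tau)$ refers to a reversal. Their integrals are $P_{\rm same}$ and $P_{\rm diff}=1-P_{\rm same}$.

Consider a transition $i\to j$, and let $l$ be the third region. At the moment of entry, we set

$$
y=x_i-x_l,\qquad h=x_j-\tfrac12(x_i+x_l).
$$

After a time $t$ in region $j$, the concentration drops toward $l$ and toward $i$ are, respectively,

$$
d_\pm(t)=1-q+q\,(h\pm y/2),\qquad q=e^{-\mu t}. \tag{7}
$$

The total exit rate is $\lambda=k(d_+)+k(d_-)$, and the survival probability is $S(\tau)=\exp(-\int_0^\tau\lambda\,dt)$. Weighting each entry by its rate gives

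$$
p_{\rm same,\,diff}(\tau)=\bar\tau\Bigl\langle\sum_{j\ne\chi}k(x_\chi-x_j)\,k\bigl(d_\pm(\tau)\bigr)S(\tau)\Bigr\rangle,\qquad
\frac1{\bar\tau}=\Bigl\langle\sum_{j\neq\chi}k(x_\chi-x_j)\Bigr\rangle, \tag{8}
$$

where $\bar\tau$ is the mean dwell time. For a bounded weight $f$, it follows that

$$
\int_0^\infty f\,(p_{\rm same}-p_{\rm diff})\,d\tau=\bar\tau\langle K_\chi\rangle, \tag{9}
$$

where

$$
K_i=\sum_{j\ne i}k(x_i-x_j)F(y,h),\qquad F(y,h)=\int_0^\infty f\,[k(d_+)-k(d_-)]\,S\,d\tau. \tag{10}
$$

The function $K_\chi$ takes both signs, and the stationary distribution is not known explicitly. We therefore use an auxiliary function, a general technique for bounding stationary averages [13,14].

**Lemma.** Let $\Psi(\boldsymbol x)$ be Lipschitz continuous on the triangle, depend only on the differences $x_i-x_j$, and be continuously differentiable where the $x_i$ are distinct. If $\partial_i\Psi\le K_i$ there for $i=1,2,3$, then

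$$
\langle K_\chi\rangle\ge\langle\boldsymbol x\cdot\nabla\Psi\rangle. \tag{11}
$$

*Proof.* While $\chi\in\{i,j\}$, the difference $x_i-x_j$ vanishes at most once per stay, and almost surely no jump occurs at that instant. While $\chi=l$, it is only multiplied by a positive factor. Hence the $x_i$ are distinct with stationary probability one. By Eq. (3), $d\Psi/dt=\mu(\partial_\chi\Psi-\boldsymbol x\cdot\nabla\Psi)$ at almost all times. The average of this derivative vanishes because $\Psi$ is bounded. ∎

It remains to construct $\Psi$ satisfying the three inequalities and $\boldsymbol x\cdot\nabla\Psi>0$.

## IV. Analytical results

First, we establish the preference at arbitrary coupling strength.

**Result 1.** For the rate (5), with any $k_0,\mu,\beta>0$,

$$
\int_0^Tp_{\rm same}(\tau)\,d\tau>\int_0^Tp_{\rm diff}(\tau)\,d\tau\qquad\text{for every }0<T\le\infty. \tag{12}
$$

In particular, $P_{\rm same}>1/2$.

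*Proof.* Let $f$ be the indicator of $[0,T]$.

(i) *Monotonicity.* For the rate (5),

$$
\lambda=2k_0e^{\beta(1-q+qh)}\cosh\frac{\beta qy}{2},\qquad F=\int_0^\infty f(\tau)\tanh\Bigl(\frac{\beta ye^{-\mu\tau}}2\Bigr)\lambda S\,d\tau. \tag{13}
$$

These formulas define a smooth function $F$ for all real $y$ and $h$. It is odd in $y$ and positive for $y>0$.

Let $y\ge0$. Then $F$ is the expectation, under the density $\lambda S$, of a nonnegative function that is nonincreasing in $\tau$ and nondecreasing in $y$. Raising $y$ or $h$ raises $\lambda$ at all times and makes $\tau$ stochastically smaller. Thus $\partial_yF\ge0$ and $\partial_hF\ge0$. Moreover, $\partial_h\lambda\le\beta\lambda$ and $\partial_hS\le0$ imply $\partial_hF\le\beta F$.

The function $B=k_0e^{-\beta h}F$ therefore satisfies

$$
\partial_yB\ge0,\qquad-\beta B\le\partial_hB\le0\qquad(y\ge0). \tag{14}
$$

Since $x_i-x_j=y/2-h$, the contribution of the target $j$ to $K_i$ is $e^{\beta y/2}B(y,h)$.

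(ii) *The auxiliary function.* We define

$$
\psi(y,h)=\int_0^y\cosh\frac{\beta y'}2\,B(y',h)\,dy',
$$

which is even in $y$. For $y\ge0$, Eq. (14) gives

$$
\partial_y\psi=B\cosh\frac{\beta y}2,\qquad 0\le-\partial_h\psi\le\beta\psi\le2B\sinh\frac{\beta y}2. \tag{15}
$$

For each target $j$, label the other regions so that $x_i\ge x_l$, and let $\psi_j=\psi(y,h)$. Then

$$
\begin{aligned}
\partial_i\psi_j&=\partial_y\psi-\tfrac12\partial_h\psi\le e^{\beta y/2}B,\\
\partial_l\psi_j&=-\partial_y\psi-\tfrac12\partial_h\psi\le-e^{-\beta y/2}B,\\
\partial_j\psi_j&=\partial_h\psi\le0.
\end{aligned}
$$

The right-hand sides are exactly the contributions of the target $j$ to $K_i$, $K_l$ and $K_j$. Hence $\Psi=\psi_1+\psi_2+\psi_3$ satisfies $\partial_i\Psi\le K_i$ for all $i$.

(iii) *Positivity.* Write $h_+=\max(h,0)$. By Eq. (15),

$$
R_j\equiv\boldsymbol x\cdot\nabla\psi_j=y\,\partial_y\psi+h\,\partial_h\psi\ \ge\ B\Bigl[y\cosh\frac{\beta y}2-2h_+\sinh\frac{\beta y}2\Bigr]. \tag{16}
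$$

By symmetry, we may take $x_1>x_2>x_3$. We set $r=x_1-x_2$ and $s=x_2-x_3$. The arguments $(y,h)$ for $j=1,2,3$ are

$$
\Bigl(s,\ r+\frac s2\Bigr),\qquad\Bigl(r+s,\ \frac{s-r}2\Bigr),\qquad\Bigl(r,\ -s-\frac r2\Bigr).
$$

Let $B_j$ be the corresponding values of $B$. The second pair has larger $y$ and smaller $h$ than the first, so $B_2\ge B_1$ by Eq. (14). Using $\sinh\le\cosh$ in Eq. (16), we obtain

$$
R_1\ge-2rB_1\sinh\frac{\beta s}2,\qquad
R_2\ge[r+\min(r,s)]\,B_2\cosh\frac{\beta(r+s)}2,\qquad R_3>0.
$$

If $s\ge r$, these bounds give $R_1+R_2\ge0$ directly. If $s<r$, the same conclusion follows from

$$
\cosh\frac{\beta(r+s)}2\ge\cosh\beta s=1+2\sinh^2\frac{\beta s}2\ge2\sinh\frac{\beta s}2.
$$

Thus $\boldsymbol x\cdot\nabla\Psi\ge R_3>0$, and Eqs. (9) and (11) give Eq. (12). ∎

Next, we determine the size of the effect at short dwell times.

**Result 2.** For the rate (5), $p_{\rm same}(0)=k_0$ and

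$$
p_{\rm diff}(0)=2\bar\tau\,p_{\rm same}(0)^2. \tag{17}
$$

Moreover,

$$
\frac{p_{\rm diff}(0)}{p_{\rm same}(0)}\le\frac{2k_0\ln3}{\mu}+e^{-\beta/2}. \tag{18}
$$

*Proof.* The exponential form gives $k(x_i-x_j)k(x_j-x_l)=k_0k(x_i-x_l)$ and $k(x_i-x_j)k(x_j-x_i)=k_0^2$. Substitution into Eq. (8) yields $p_{\rm same}(0)=k_0$ and $p_{\rm diff}(0)=2k_0^2\bar\tau$. Since $h\ge-1/2$, Eq. (13) gives $\lambda\ge2k_0e^{\beta/2}$ once $q\le1/3$. Hence $\bar\tau\le\mu^{-1}\ln3+e^{-\beta/2}/(2k_0)$, which proves Eq. (18). ∎

The sum rule (17) contains no model parameter. Equation (18) shows that almost all very short stays end in a same-direction transition when $k_0\ll\mu$ and $\beta\gg1$.

The short-time preference does not depend on the exponential form of the rate.

**Result 3.** If $k$ is strictly increasing and convex, and $\ln k$ is concave, then $p_{\rm same}(0)>p_{\rm diff}(0)$ for every $\mu>0$. In contrast, there is a positive, nondecreasing, convex rate for which $p_{\rm same}(0)<p_{\rm diff}(0)$.

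The two statements are proved in Appendices B and C. By continuity, each inequality holds on an interval of short dwell times.

The first statement covers the uniform bridge at every $\beta>0$. Indeed, the rate (6) equals $k_0(\beta z+\beta z\coth\beta z)$, which is convex. Its reciprocal is proportional to $\int_0^1e^{-2\beta z\sigma}d\sigma$, which is decreasing and log-convex.

Finally, we consider how the preference decays. We define the bias at dwell time $\tau$ as

$$
b(\tau)=\frac{p_{\rm same}(\tau)-p_{\rm diff}(\tau)}{p_{\rm same}(\tau)+p_{\rm diff}(\tau)}.
$$

**Result 4.** If $L$ is the Lipschitz constant of $\ln k$ on $[-1,1]$, then

$$
|b(\tau)|\le\tanh\Bigl(\frac L2e^{-(a+3\kappa)\tau}\Bigr). \tag{19}
$$

Suppose further that $k(z)=k_0\hat k(\beta z)$, where $\hat k$ is twice continuously differentiable and $\hat k(0)=\hat k'(0)=1$. Then, as $\beta\to0$ at fixed $k_0$ and $\mu$,

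$$
b(\tau)=\frac\beta2e^{-\mu\tau}\Bigl[\frac{\mu}{\mu+3k_0}+O(\beta)\Bigr]\quad\text{uniformly in }\tau\ge0, \tag{20}
$$

$$
P_{\rm same}-P_{\rm diff}=\frac{\beta\mu k_0}{(\mu+2k_0)(\mu+3k_0)}+O(\beta^2). \tag{21}
$$

*Proof.* By Eq. (8), $b(\tau)$ is the average of $\tanh\{\frac12\ln[k(d_+)/k(d_-)]\}$ with the weight $k(x_\chi-x_j)\lambda(\tau)S(\tau)$. Since $d_+-d_-=qy$ and $|y|\le1$, Eq. (19) follows.

For small $\beta$, the averaged quantity is $\frac12\beta qy[1+O(\beta)]$. The values of $\lambda(t)$ for two entry states differ by $O(\beta e^{-\mu t})$, which is integrable in $t$. The weight is therefore independent of the entry state up to a factor $1+O(\beta)$, uniformly in $\tau$. With $Z=x_\chi-x_{\chi+1}$ (indices modulo 3), symmetry gives

$$
b(\tau)=\tfrac12\beta e^{-\mu\tau}[\langle Z\rangle+O(\beta)].
$$

Stationarity of $\langle x_\chi\rangle$ requires $\mu\langle1-x_\chi\rangle=2\langle Zk(Z)\rangle$. Symmetry also gives $\langle1-x_\chi\rangle=\frac23(1-\langle Z\rangle)$. Hence $\langle Z\rangle=\mu/(\mu+3k_0)+O(\beta)$, which proves Eq. (20).

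Since $\lambda=2k_0+O(\beta)$, the mean of $e^{-\mu\tau}$ over stays is $2k_0/(\mu+2k_0)+O(\beta)$. Averaging Eq. (20) over stays gives Eq. (21). ∎

Equation (20) shows that the decay rate in Eq. (19) is attained. It also shows that $p_{\rm same}(\tau)>p_{\rm diff}(\tau)$ at every $\tau$ for weak coupling.

## V. Discussion

First, we compare the results with the interpretation in Ref. [6]. Results 1 and 3 show that residual camphor produces the observed preference without inertia, ballistic flight between bridges, or parameter tuning. However, repulsion is not sufficient by itself. In the counterexample, the rate never decreases with the concentration drop, and short stays nevertheless favor reversal.

Control beyond weak coupling is relevant here. The leading term of Eq. (21) is at most $(5-2\sqrt6)\beta\approx0.10\beta$, reached at $k_0=\mu/\sqrt6$. The values $P_{\rm same}-P_{\rm diff}=0.10$ and $0.28$ reported in Ref. [6] would thus require $\beta$ of order one or larger in that formula.

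Next, we discuss the duration of the memory. The decay rate is $a+3\kappa$, because diffusion through the bridges erases the contrast between the two empty regions even without sublimation. The parameters of Ref. [6] are $a=0.1\ {\rm s^{-1}}$, $D_{\rm eff}=90\ {\rm mm^2/s}$ and $A\approx707\ {\rm mm^2}$. They give

$$
\mu\approx(0.1+0.38\,w/\ell)\ {\rm s^{-1}}.
$$

The memory time is about 5 s for $w/\ell=1/4$ and extrapolates to about 2 s for $w/\ell=1$. Exchange may therefore help explain why the reported time of about 2 s is much shorter than $1/a=10$ s. This is only an order-of-magnitude comparison, since the experimental bridges are not narrow and the transit time of about 0.9 s is not negligible.

We can also address the effect of geometry, which Ref. [6] left open. For a uniform bridge much wider than the particle, $k_0=\alpha\kappa$ with $\alpha=D_p/D_{\rm eff}$, and $\beta\mu$ is independent of the width. The leading term of Eq. (21) then has a single maximum, at

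$$
w^*=\frac{a\ell A}{D_{\rm eff}\sqrt{(3+2\alpha)(3+3\alpha)}}. \tag{22}
$$

In narrower bridges, the camphor sublimates before the next transition. In wider bridges, little contrast builds up.

The short-time preference also holds in a ring of any $N\ge3$ regions. Let Eq. (2) couple nearest neighbors, and let the rates be $k_0e^{\theta(u_i-u_j)}$ with $\theta>0$. In any stationary state, the argument of Result 2 and Jensen's inequality give

$$
\frac{p_{\rm same}(0)}{p_{\rm diff}(0)}=\frac12\sum_\pm\bigl\langle e^{\theta(u_\chi-u_{\chi\pm2})}\bigr\rangle\ge e^{\theta M/2},\qquad M=\langle2u_\chi-u_{\chi+2}-u_{\chi-2}\rangle.
$$

With $v_i=u_i-u_{i+2}$, stationarity of $\sum_iv_i^2$ gives

$$
\frac{G_0}{A}M=\Bigl\langle a\sum_iv_i^2+\kappa\sum_i(v_{i+1}-v_i)^2\Bigr\rangle>0,
$$

so the ratio exceeds one.

Finally, we state the limits of the analysis. We have not proved a convergence theorem from Eq. (1) to Eq. (3), and $\tau=0$ in the reduced model represents stays that are short but longer than the transit time. For the rate (5) at strong coupling, Result 1 compares cumulative distributions rather than the densities at each $\tau$. For the rate (6), $P_{\rm same}>1/2$ is proved only at weak coupling. Appendix D gives a variant of the model in which the inequality between the densities holds at every dwell time and every coupling.

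## VI. Conclusions

We analyzed the transitions of a camphor particle among three regions connected by narrow bridges. For bridges with a bottleneck, same-direction transitions predominate for all parameter values and below every dwell-time cutoff. At short dwell times, the preference holds for a broad class of hopping rates, although not for every repulsive rate. The memory is erased by sublimation and by exchange between regions. The sum rule (17) and the optimal width (22) can be tested in chambers with narrower bridges.

## Appendix A: Stationary state

Ergodicity of processes of this type is standard [15]. We include a direct argument.

Choose $t_*$ with $e^{-\mu t_*}=1/10$. Then $\boldsymbol x(t_*)=\boldsymbol x(0)/10+\boldsymbol c$, where

$$
c_i=\mu\int_0^{t_*}e^{-\mu(t_*-t)}\delta_{i\chi(t)}\,dt.
$$

From each initial region, fix a sequence of at most three jumps that visits all regions and ends in region 1. The rates are bounded above and away from zero, so the joint density of these jump times $t_n$ is bounded below.

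The vector $\boldsymbol c$ is an affine function of the variables $e^{\mu t_n}$, and it covers the open triangle $c_i>0$, $\sum_ic_i=9/10$. Its density is therefore bounded below where all $c_i\ge1/10$. Consequently, the transition density to the set $\{\chi=1,\ \text{all }x_i\ge1/5\}$ has a positive lower bound independent of the initial state.

This is Doeblin's condition. It gives a unique stationary state and the convergence of long-run frequencies to stationary averages. Uniqueness implies permutation symmetry.

## Appendix B: Convex and log-concave rates

At $\tau=0$, Eq. (8) gives $p_{\rm same}(0)-p_{\rm diff}(0)=\bar\tau\langle K_\chi\rangle$, with

$$
K_i=\sum_{j\ne i}k(x_i-x_j)\,[k(x_j-x_l)-k(x_j-x_i)]. \tag{B1}
$$

We choose the time unit so that $k_0=1$, and take $x_1>x_2>x_3$ with gaps $r$ and $s$ as before. Let $U=k(r)$, $V=k(s)$ and $W=k(r+s)$. A bar denotes the value at the opposite argument, for example $\bar U=k(-r)$. Then

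$$
\begin{aligned}
K_1&=U(V-\bar U)+W(\bar V-\bar W),\\
K_2&=\bar U(W-U)-V(\bar V-\bar W),\\
K_3&=-\bar V(V-\bar U)-\bar W(W-U).
\end{aligned}
$$

Set $c=1-\bar U$ and $\Delta=\bar V-\bar W$. Convexity and positivity of $k$ give

$$
V+\bar V\ge2,\qquad W\ge U+V-1,\qquad\Delta\le\min(c,\bar V).
$$

Concavity of $\ln k$ gives $W\le UV$ and $\bar W\le\bar U\bar V$. It also implies that $k(z)k(-z)$ is at most one and is nonincreasing for $z\ge0$.

We define

$$
\Psi=\int_0^{r+s}\!\phi_0\,dz+\int_0^r\!\phi_1\,dz+\int_0^s\!\phi_2\,dz,
$$

extended symmetrically to the other orderings, where

$$
\phi_0(r+s)=1-\bar W,\qquad\phi_1(r)=(2U-1)(1-\bar U),\qquad\phi_2(s)=2V\bar V-\bar V-1.
$$

Its derivatives are $\partial_1\Psi=\phi_0+\phi_1$, $\partial_2\Psi=\phi_2-\phi_1$ and $\partial_3\Psi=-\phi_0-\phi_2$.

For region 1, expansion gives

$$
K_1-\partial_1\Psi=U(V+\bar V-2)+(U-1)(\bar U-\bar W)+(W-U)\Delta\ge0.
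$$

For region 3,

$$
K_3-\partial_3\Psi=(\bar U\bar V-\bar W)+\bar V(V-1)-\bar W(W-U)\ge0,
$$

because $\bar W(W-U)\le\bar U\bar VU(V-1)\le\bar V(V-1)$.

For region 2, the inequality $W\ge U+V-1$ gives

$$
K_2-\partial_2\Psi\ge Q\equiv V(1-2\bar V-c-\Delta)+\bar V+2Uc.
$$

If $r\ge s$, then $Q\ge(V+\bar V-2V\bar V)+2c(U-V)\ge0$.

If $r<s$, put $\rho=c/(1-c)$. From $V\bar V\le U\bar U\le1$, we have $Uc\ge\rho V\bar V$ and $\bar V\ge V\bar V^2$. Hence

$$
Q/V\ge(1-\bar V)^2+2\rho\bar V-c-\Delta.
$$

For $c\le1/2$, we use $\Delta\le c$ and $\rho\le2c$ to obtain

$$
Q/V\ge(1-\bar V-\rho)^2+\rho(2c-\rho)\ge0.
$$

For $c>1/2$, we use $\rho>1$ and $\Delta\le\bar V$ to obtain $Q/V\ge\bar U-\bar V\ge0$.

Thus $\partial_i\Psi\le K_i$ for all $i$. In addition, $\phi_0+\phi_1>0$ and $\phi_0+\phi_2\ge-K_3\ge0$, so

$$
\boldsymbol x\cdot\nabla\Psi=r(\phi_0+\phi_1)+s(\phi_0+\phi_2)>0.
$$

The Lemma proves the first statement of Result 3. ∎

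## Appendix C: A repulsive rate that favors reversal

Take $\mu=1$ and $k(z)=k_0+\Lambda(z-\frac34)_+$ with $\Lambda=10^4$. The bracket in Eq. (B1) vanishes unless $x_j>3/4$, in which case $k(x_i-x_j)=k_0$. Therefore $K_i=k_0\Lambda E_i$, where

$$
E_i=\sum_{j\ne i}\bigl[(x_j-x_l-\tfrac34)_+-(x_j-x_i-\tfrac34)_+\bigr].
$$

We first show that $\langle E_\chi\rangle<0$ in every stationary state with $k_0=0$.

Consider a stay in $j$ entered from $i$. At entry, $x_i-x_j>3/4$ and $x_l<1/4$. Equation (7) then gives $1-d_-\ge\frac75(1-d_+)$ throughout the stay.

The quantity $\zeta=d_+-3/4$ is initially negative. While $0\le\zeta\le1/14$, it grows at a speed between $5/28$ and $1/4$, and $d_-\le3/4$, so only the exit to $l$ is open. Its value $\zeta_*$ at exit thus satisfies

$$
e^{-3\Lambda\zeta^2}\le\Pr(\zeta_*>\zeta)\le e^{-2\Lambda\zeta^2}\qquad(0\le\zeta\le1/14).
$$

We now integrate $E_\chi$ over the following stay.

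- If $\zeta_*\le1/14$, that stay is in $l$, and $E_\chi=-(x_j-x_l-\frac34)_+$. Its magnitude falls from $\zeta_*$ at a speed of at most 2, and no jump is possible before it vanishes. The integral is at most $-\zeta_*^2/4$.
- Otherwise, $E_\chi\le1/4$, and it vanishes once $x_j\le3/4$. This takes a time of at most $\ln(4/3)<1/3$, so the integral is at most $1/12$.

Keeping only $\Lambda^{-1/2}<\zeta_*\le1/14$ in the first case, the expected integral is at most

$$
-\frac{e^{-3}-e^{-\Lambda/98}}{4\Lambda}+\frac{e^{-\Lambda/98}}{12}<0.
$$

Every stay ends in finite time, so the stationary jump frequency is positive. Hence $\langle E_\chi\rangle<0$.

The processes with $k_0>0$ and $k_0=0$ can be coupled to agree up to time $t$ with probability at least $e^{-2k_0t}$. The latter is a Feller process on a compact space. Every weak limit of the stationary states as $k_0\to0$ is therefore stationary for $k_0=0$. Since $E_i$ is continuous, $\langle E_\chi\rangle<0$ for all sufficiently small $k_0>0$. This proves the second statement of Result 3. ∎

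## Appendix D: An exactly solvable variant

We replace the rate in Eq. (3) by $\varphi(x_j)$, where $\varphi$ is smooth, positive and strictly decreasing. The particle then responds only to the concentration at its destination. This rule is a modeling alternative and is not derived from Eq. (1).

Exactly solvable processes of this general type are discussed in Ref. [16]. We look for a stationary state with vanishing total current in $\boldsymbol x$. Let $\Phi'(x)=\varphi(x)/(\mu x)$, and define the density in region $i$ as

$$
\pi_i=x_i\varrho,\qquad\varrho\propto\prod_{n=1}^3\frac{e^{\Phi(x_n)}}{x_n}.
$$

For constant $\varphi$, $\varrho$ is the familiar Dirichlet density. With $\boldsymbol e_i$ the unit vectors, the identity $x_i(\boldsymbol e_i-\boldsymbol x)=\sum_jx_ix_j(\boldsymbol e_i-\boldsymbol e_j)$ gives

$$
\nabla\cdot[\mu(\boldsymbol e_i-\boldsymbol x)\pi_i]=\mu\sum_{j\ne i}(\partial_i-\partial_j)(x_ix_j\varrho)=\sum_{j\ne i}[\varphi(x_i)\pi_j-\varphi(x_j)\pi_i],
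$$

where the divergence is taken within the triangle. This is the stationary master equation. Since $e^{\Phi(x)}\propto x^{\varphi(0)/\mu}$ near zero, the density is integrable and the boundary flux vanishes. The argument of Appendix A gives uniqueness.

For a stay in region 3, with $q=e^{-\mu\tau}$, the survival probability is

$$
S=\exp[\Phi(qx_1)+\Phi(qx_2)-\Phi(x_1)-\Phi(x_2)].
$$

The six possible entries are equivalent, so

$$
p_{\rm same}(\tau)=6\bar\tau\int\varrho\,x_1\varphi(x_3)\varphi(qx_2)\,S\,d\boldsymbol x.
$$

The density $p_{\rm diff}$ has $\varphi(qx_1)$ in place of $\varphi(qx_2)$. Symmetrizing in $x_1$ and $x_2$ gives

$$
p_{\rm same}(\tau)-p_{\rm diff}(\tau)=3\bar\tau\int\varrho\,\varphi(x_3)\,S\,(x_1-x_2)\,[\varphi(qx_2)-\varphi(qx_1)]\,d\boldsymbol x>0
$$

for every $\tau\ge0$.

## References

1. C. Bechinger *et al.*, Rev. Mod. Phys. **88**, 045006 (2016).
2. S. Nakata *et al.*, Phys. Chem. Chem. Phys. **17**, 10326 (2015).
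3. M. Nagayama, S. Nakata, Y. Doi, and Y. Hayashima, Physica D **194**, 151 (2004).
4. C. Jin, C. Krüger, and C. C. Maass, Proc. Natl. Acad. Sci. USA **114**, 5089 (2017).
5. S. Nakata, Y. Hayashima, and H. Komoto, Phys. Chem. Chem. Phys. **2**, 2395 (2000).
6. R. Sato, H. Ito, and H. Kitahata, arXiv:2611.27478 (2026).
7. N. Mhiriz, P. Peyla, H. Ez-Zahraouy, C. Misbah, and A. Farutin, arXiv:2612.37488 (2026).
8. H. Meyer and H. Rieger, Phys. Rev. Lett. **127**, 070601 (2021); arXiv:2105.10207.
9. D. J. Amit, G. Parisi, and L. Peliti, Phys. Rev. B **27**, 1635 (1983).
10. I. Horváth, B. Tóth, and B. Vető, Probab. Theory Relat. Fields **153**, 691 (2012).
11. H. A. Kramers, Physica **7**, 284 (1940).
12. R. Zwanzig, J. Phys. Chem. **96**, 3926 (1992).
13. P. W. Glynn and A. Zeevi, IMS Collections **4**, 195 (2008).
14. I. Tobasco, D. Goluskin, and C. R. Doering, Phys. Lett. A **382**, 382 (2018).
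15. M. Benaïm, S. Le Borgne, F. Malrieu, and P.-A. Zitt, Ann. Inst. H. Poincaré Probab. Stat. **51**, 1040 (2015).
16. A. Faggionato, D. Gabrielli, and M. Ribezzi Crivellari, J. Stat. Phys. **137**, 259 (2009).
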